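\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Knm}{\mathbb{K}^{n\times m}}
\newcommand{\Kmm}{\mathbb{K}^{m\times m}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\trk}{\textup{trk}}

\title{Perfect Bases of Dual Tensors via Polynomial Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

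\begin{abstract}
A space of matrices is perfect if it is spanned by matrices of rank one, and such spaces govern the tensor rank of $3$-tensors. Byrne and Cotardo proved that the dual of $\langle I,M,\ldots,M^{s-1}\rangle$ is perfect whenever $M$ is an invertible companion matrix of order greater than $s$ over a field with more than $s$ elements, and they exhibited a basis of rank-one matrices. In this paper we give a short proof of their theorem, including the explicit basis. It rests on the fact that two polynomials of degree less than $s$ that agree at $s$ points are equal. We also recover the rectangular form of the theorem and its application to Delsarte-Gabidulin codes.
\end{abstract}

\maketitle

\section{Introduction}

The tensor rank of a bilinear map measures how many multiplications are needed to compute it. If the map is represented by a space of matrices, its tensor rank is the least dimension of a \emph{perfect} space containing that space, where perfect means spanned by rank-one matrices \cite[Proposition~14.45]{bcs}. Deciding tensor rank is NP-complete over finite fields \cite{hastad}, so explicit families of perfect spaces are valuable.

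In coding theory, the tensor rank of a \emph{rank-metric code} controls the cost of storing and encoding it \cite{bnrs}. The codes that attain the lower bound of Kruskal \cite{kruskal} are called \emph{minimal tensor rank} (MTR) codes. Constructions are given in \cite{bbc,bnrs}, and a family of Delsarte-Gabidulin codes that are not MTR is given in \cite{bzz}.

Atkinson and Lloyd \cite{al} used Kronecker's theory of pencils to study perfect spaces of codimension two. Byrne and Cotardo \cite{bc} passed to higher codimension. Their main result \cite[Theorem~4.4]{bc} gives an explicit basis $\A$ of rank-one matrices for the dual of $V=\langle I,M,\ldots,M^{s-1}\rangle$, where $M$ is an invertible companion matrix. Their proof, the only one we know of, has two parts. The first finds the block forms of row-shifted positive and negative powers of $M$, and uses them to check that $\A$ is orthogonal to $V$ \cite[Lemmas~4.3 and~4.7]{bc}. The second proves linear independence, by arranging $\A$ into a block triangular $(m^2-s)\times m^2$ matrix and finding the ranks of its diagonal blocks \cite[Lemma~4.8 and Section~4.2]{bc}.

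We replace both parts by one computation, that of $\A^\perp$. Each row of an arbitrary matrix $N$ is the corresponding row of a polynomial in $M$. One part of $\A$ tests whether these polynomials have degree less than $s$, and the other tests whether consecutive ones agree at $s$ points. So $N$ passes all the tests exactly when it lies in $V$. No entries of powers of $M$ have to be tracked, and linear independence follows by counting.

The theorem and the set $\A$ are due to Byrne and Cotardo; our contribution is the proof. Studying a span of rank-one matrices through its dual is standard in operator theory, where $V$ is called \emph{reflexive} if $V^\perp$ is perfect (see \cite{azoff} and \cite[Section~7.3]{dsp}). For $s=1$ our argument is essentially the familiar proof that a linear map is scalar if every nonzero vector is an eigenvector. Our use of interpolation is the counterpart of the Vandermonde matrix in \cite[Lemma~4.8]{bc}. We use no result from these works.

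The remaining sections are arranged as follows. Section~\ref{sec:prel} sets up the notation. Section~\ref{sec:dual} contains the theorem, its proof and the rectangular case. In Section~\ref{sec:codes} we deduce the application to MTR codes.

\section{Preliminaries and Notation}\label{sec:prel}

Throughout, $\K$ is a field and $2\leq n\leq m$ are integers. Vectors are rows, $e_1,\ldots,e_m$ is the standard basis of $\K^m$, and $u\cdot v:=uv^t$. \emph{The rows of a matrix are numbered from zero}, so the rows of $N\in\Knm$ are $N_0,\ldots,N_{n-1}$.

\begin{definition}
A subspace of $\Knm$ is \textbf{perfect} if rank-$1$ matrices span it. An $R$-\textbf{base} for $V\leq\Knm$ is a set of $R$ linearly independent rank-$1$ matrices whose span contains $V$. The \textbf{tensor rank} $\trk(V)$ is the least $R$ for which $V$ has an $R$-base.
\end{definition}

\begin{definition}
For $N,A\in\Knm$ put $N\cdot A:=\Tr(NA^t)=\sum_i N_i\cdot A_i$. The \textbf{dual} of a subset $V\subseteq\Knm$ is $V^\perp:=\{N\in\Knm: N\cdot A=0\text{ for all }A\in V\}$.
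\end{definition}

This form is symmetric and nondegenerate, so every subspace $V$ satisfies $V^{\perp\perp}=V$ and $\dim V^\perp=nm-\dim V$. From the definition, $N\cdot(AQ^t)=(NQ)\cdot A$ for all $Q\in\Kmm$.

\begin{notation}
We fix a companion matrix
\[
M:=\left(\begin{array}{c|c}0&I_{m-1}\\\hline a_1&a_2\;\cdots\;a_m\end{array}\right)\in\Kmm .
\]
The \textbf{coefficient vector} of $p=c_0+c_1x+\cdots+c_{m-1}x^{m-1}\in\K[x]$ is $[p]:=(c_0,\ldots,c_{m-1})$.
\end{notation}

Since $e_kM=e_{k+1}$ for $k<m$, we have
\begin{equation}\label{eq:shift}
[p]M=[xp]\qquad\text{if }\deg p<m-1.
\end{equation}
For the same reason $e_1M^i=e_{i+1}$ for $0\leq i<m$, and hence $e_1p(M)=[p]$ if $\deg p<m$. For such $i$ and $p$, row $i$ of $p(M)$ is therefore
\begin{equation}\label{eq:row}
p(M)_i=e_1M^i\,p(M)=[p]M^i.
\end{equation}

\section{Dual Tensors}\label{sec:dual}

In this section we prove the theorem of Byrne and Cotardo. We keep their names for the matrices involved.

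\begin{notation}
For $\gamma\in\K^\times$ let $v_\gamma:=(\gamma^{m-1},\gamma^{m-2},\ldots,\gamma,1)$. Define the $m\times m$ matrices
\[
J:=\left(\begin{array}{c|c}0&1\\\hline I_{m-1}&0\end{array}\right),\qquad
E_{1,j}:=\left(\begin{array}{c}e_j\\\hline 0\end{array}\right),\qquad
\E(\gamma):=\left(\begin{array}{c}v_\gamma\\-\gamma v_\gamma\\\hline 0\end{array}\right).
\]
Thus $J^iA$ is obtained by moving the rows of $A$ cyclically down by $i$ places.\footnote{In \cite[Notation~4.2]{bc} the exponents in the second column of $\E(\gamma)$ are misprinted. The matrix above is the one used in the proofs there. All numbering refers to the arXiv version.}
\end{notation}

We can now state the result. In \cite{bc} it is also assumed that $1\in\mS$, which we do not need.

\begin{theorem}[{\cite[Theorem~4.4]{bc}}]\label{thm:main}
Suppose that $1\leq s\leq m-1$, that $|\K|\geq s+1$ and that $M$ is invertible. Then $\langle I,M,\ldots,M^{s-1}\rangle^\perp$ is perfect. More precisely, for every set $\mS$ of $s$ elements of $\K^\times$,
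\begin{align*}
\A:={}&\{J^iE_{1,j}(M^{-i})^t: 0\leq i\leq m-1,\ s+1\leq j\leq m\}\\
&\cup\{J^i\E(\gamma)(M^{-i})^t: 0\leq i\leq m-2,\ \gamma\in\mS\}
\end{align*}
is a basis of this space consisting of $m^2-s$ matrices of rank $1$.
\end{theorem}

Section~\ref{sec:ex} illustrates the argument on the case worked out in \cite[Section~4.1]{bc}. The general proof, in Section~\ref{sec:proof}, does not depend on it.

\subsection{Proof for \texorpdfstring{$m=4$ and $s=3$}{m=4 and s=3}}\label{sec:ex}

Let $N\in\K^{4\times4}$. It is orthogonal to $J^iE_{1,4}(M^{-i})^t$ exactly when $N_iM^{-i}$ has the form $(b_i,c_i,d_i,0)$. If this holds for all $i$, then the product of $N$ with $J^i\E(\gamma)(M^{-i})^t$ is
\begin{multline*}
\begin{pmatrix}b_i&c_i&d_i&0\\0&b_{i+1}&c_{i+1}&d_{i+1}\end{pmatrix}\cdot
\begin{pmatrix}\gamma^3&\gamma^2&\gamma&1\\-\gamma^4&-\gamma^3&-\gamma^2&-\gamma\end{pmatrix}\\
=(b_i-b_{i+1})\gamma^3+(c_i-c_{i+1})\gamma^2+(d_i-d_{i+1})\gamma .
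\end{multline*}
These products vanish for three nonzero values of $\gamma$ exactly when $(b_i,c_i,d_i)$ is independent of $i$, that is, when $N=b_0I+c_0M+d_0M^2$. So the $13$ listed matrices span the $13$-dimensional space $\langle I,M,M^2\rangle^\perp$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Put $V:=\langle I,M,\ldots,M^{s-1}\rangle$. We show that $\A^\perp=V$. Given $N\in\Kmm$, define polynomials $p_0,\ldots,p_{m-1}$ of degree less than $m$ by
\[
[p_i]:=N_iM^{-i}.
\]
By \eqref{eq:row}, $N\in V$ if and only if the $p_i$ have degree less than $s$ and are all equal.

For the first family in $\A$ we have
\begin{equation}\label{eq:first}
N\cdot\bigl(J^iE_{1,j}(M^{-i})^t\bigr)=(NM^{-i})\cdot(J^iE_{1,j})=[p_i]\cdot e_j,
\end{equation}
which is the coefficient of $x^{j-1}$ in $p_i$. So $N$ is orthogonal to this family if and only if every $p_i$ has degree less than $s$.

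Assume that this is the case. As $s\leq m-1$, it follows from \eqref{eq:shift} that rows $i$ and $i+1$ of $NM^{-i}$ are $[p_i]$ and $[p_{i+1}]M=[xp_{i+1}]$. Since $[p]\cdot v_\gamma=\gamma^{m-1}p(\gamma^{-1})$, we get
\begin{equation}\label{eq:second}
N\cdot\bigl(J^i\E(\gamma)(M^{-i})^t\bigr)=[p_i-\gamma xp_{i+1}]\cdot v_\gamma=\gamma^{m-1}\bigl(p_i(\gamma^{-1})-p_{i+1}(\gamma^{-1})\bigr).
\end{equation}
Polynomials of degree less than $s$ that agree at the $s$ points $\gamma^{-1}$, $\gamma\in\mS$, are equal. So $N$ is also orthogonal to the second family if and only if $p_0=\cdots=p_{m-1}$.

Hence $\A^\perp=V$, that is, $\A$ spans $V^\perp$. It is a basis with $m^2-s$ elements, because
\[
|\A|\leq m(m-s)+(m-1)s=m^2-s\leq\dim V^\perp .
\]
Its elements have rank $1$, because $E_{1,j}$ and $\E(\gamma)$ do and $J$ and $M$ are invertible.
\end{proof}

\subsection{Consequences}

The number of rows of $N$ played no part in the proof, so the rectangular case needs no further work. Write $Y_n:=(I_n\mid 0)\in\Knm$, so that $Y_nA$ consists of the top $n$ rows of $A$.

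\begin{corollary}[{\cite[Corollary~4.10]{bc}}]\label{cor:rect}
Under the hypotheses of Theorem~\ref{thm:main}, the set
\begin{align*}
\overline\A:={}&\{Y_nJ^iE_{1,j}(M^{-i})^t: 0\leq i\leq n-1,\ s+1\leq j\leq m\}\\
&\cup\{Y_nJ^i\E(\gamma)(M^{-i})^t: 0\leq i\leq n-2,\ \gamma\in\mS\}
\end{align*}
is a basis of $\langle Y_n,Y_nM,\ldots,Y_nM^{s-1}\rangle^\perp$ consisting of $nm-s$ matrices of rank $1$.
\end{corollary}

\begin{proof}
For the listed indices, $Y_n$ deletes only zero rows. So the elements of $\overline\A$ have rank $1$, and their products with $N\in\Knm$ are given by \eqref{eq:first} and \eqref{eq:second}, with $p_0,\ldots,p_{n-1}$ defined as before. Thus $N\in\overline\A^\perp$ if and only if all the $p_i$ equal one polynomial $p$ of degree less than $s$. By \eqref{eq:row} this means that $N=Y_np(M)$. Hence $\overline\A$ spans the stated space, whose dimension is at least $nm-s=n(m-s)+(n-1)s\geq|\overline\A|$.
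\end{proof}

\begin{remark}
For $n=2$ the hypothesis on $|\K|$ cannot be weakened. Let $\K=\Fq$ with $q\leq s\leq m-1$. The space $V:=\langle Y_2,\ldots,Y_2M^{s-1}\rangle$ consists of the matrices with rows $[p]$ and $[xp]$, where $\deg p<s$. It does not contain the matrix $N$ with rows $0$ and $[x^q-x]$. However, for every nonzero $u=(\lambda,\mu)\in\Fq^2$, the quotient $p:=\mu(x^q-x)/(\lambda+\mu x)$ is a polynomial of degree less than $s$, and $uN=uY_2p(M)$. Every rank-$1$ matrix $u^tw\in V^\perp$ therefore satisfies $N\cdot(u^tw)=(Y_2p(M))\cdot(u^tw)=0$. As $N\notin V$, these matrices do not span $V^\perp$.
\end{remark}

\section{The tensor rank of dual Delsarte-Gabidulin codes}\label{sec:codes}

We finish with the application to coding theory given in \cite{bc}.

\begin{definition}
A \textbf{rank-metric code} is a subspace $\mC\leq\Fq^{n\times m}$. If $\mC\neq\{0\}$, its \textbf{minimum distance} $d(\mC)$ is the least rank of a nonzero element.
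\end{definition}

\begin{theorem}[{\cite[Corollary~1]{kruskal}; see also \cite{bnrs}}]\label{thm:kruskal}
Every nonzero rank-metric code $\mC$ satisfies $\trk(\mC)\geq\dim\mC+d(\mC)-1$.
\end{theorem}

The code is \textbf{MTR} when equality holds. Let $\alpha$ be a primitive element of $\Fqm$ and let $M$ be the companion matrix of its minimal polynomial over $\Fq$. Identify $p(\alpha)\in\Fqm$ with $[p]\in\Fq^m$ for $\deg p<m$, so that $M$ acts as multiplication by $\alpha$. If the entries of a codeword are written as the rows of a matrix, the Delsarte-Gabidulin code $\langle(1,\alpha,\ldots,\alpha^{n-1})\rangle_{\Fqm}$ becomes the $m$-dimensional space
\[
\mG:=\langle Y_n,Y_nM,\ldots,Y_nM^{m-1}\rangle\leq\Fq^{n\times m}.
\]

\begin{corollary}[{\cite[Theorem~5.15]{bc}}]
If $q\geq m$, then $\mG^\perp$ is an MTR code of tensor rank $nm-m+1$.
\end{corollary}

\begin{proof}
We have $\mG^\perp\leq\langle Y_n,\ldots,Y_nM^{m-2}\rangle^\perp$, so Corollary~\ref{cor:rect} with $s=m-1$ provides an $(nm-m+1)$-base for $\mG^\perp$. If $u\in\Fq^n$ is nonzero, then $u\mG$ is the set of $\Fqm$-multiples of the nonzero element $uY_n$, which is all of $\Fq^m$. Hence $\mG^\perp$ contains no rank-$1$ matrix $u^tw$, and $d(\mG^\perp)\geq2$. Theorem~\ref{thm:kruskal} now gives
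\[
nm-m+1\leq\dim\mG^\perp+d(\mG^\perp)-1\leq\trk(\mG^\perp)\leq nm-m+1.\qedhere
\]
\end{proof}

\end{document}
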